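\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ssc}{\sigma_{\mathrm{sc}}}

\title{A short proof of the complexity formula for\\ Gaussian random fields with isotropic increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_N$ be a smooth Gaussian field on $\R^N$ with isotropic increments. Auffinger and Zeng found the exponential growth rate of the mean number of critical points of $X_N(x)+\frac\mu2\|x\|^2$ that lie in a given shell and have critical value in a given open set. We give a short proof of their formula. It does not condition the Hessian on the critical value, and it needs neither large deviation principles nor the joint density of eigenvalues. The only limit theorem for random matrices that it uses is Wigner's semicircle law.
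\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Auffinger and Zeng \cite{AZ23} on the mean number of critical points of a Gaussian field with isotropic increments in high dimension. Such fields go back to Kolmogorov's work on turbulence, and they serve in statistical physics as random potentials with long-range correlations.

Fix $\mu\in\R$ and consider
\[
H_N(x)=X_N(x)+\frac\mu2\|x\|^2,\qquad x\in\R^N,
\]
where $X_N$ is a centered Gaussian field with
\[
\E[(X_N(x)-X_N(x'))^2]=ND\Big(\frac1N\|x-x'\|^2\Big).
\]
The structure function $D$ is the same for all $N$. By results of Schoenberg and Yaglom (see \cite[Section 25.3]{Ya87}), the functions that can occur are
\begin{equation}\label{eq:D}
D(r)=Ar+\int_{(0,\infty)}(1-e^{-rt})\,\nu(\dd t),\qquad r\ge0,
\end{equation}
with $A\ge0$ and $\nu$ a measure satisfying $\int\frac t{1+t}\,\nu(\dd t)<\infty$.

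\subsection{Previous results}

For isotropic fields, Fyodorov \cite{Fy04} obtained the mean total number of critical points from the Kac--Rice formula. He wrote the Hessian as a matrix from the Gaussian Orthogonal Ensemble (GOE) plus an independent scalar, and we use the same decomposition. Refined counts followed in \cite{BD07,FW07}, and for spherical spin glasses in \cite{ABC13}.

Fields that only have isotropic increments were treated in \cite{AZ23}. There the Hessian is conditioned on the critical value, which singles out the radial direction and destroys orthogonal invariance. A Schur complement splits the resulting determinant into two terms. A series of exponential tightness estimates then reduces each term to a compact region. The argument uses the large deviation principles for the spectral measure and for the extreme eigenvalue of the GOE. Its lower bound has two cases, one of which uses the joint eigenvalue density. The block representation of the conditioned Hessian also requires two inequalities on $D$, called Assumption IV in \cite{AZ23}. Xu, Yang and Zeng \cite{XYZ23} later proved that these always hold. They work with the conditioned Hessian too, and we know of no other proof of the theorem.

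Truncating the logarithm and using that the spectral measure concentrates at speed $N^2$ is a standard way to bound a determinant from above; see for instance \cite{Su17,BBM22}. The concentration argument we use is that of Guionnet and Zeitouni \cite{GZ00}. Lower bounds are more delicate because of eigenvalues near zero. The general theorems of Ben Arous, Bourgade and McKenna \cite{BBM22} assume a Wegner-type estimate for these eigenvalues, together with a polynomial rate of convergence of the mean spectral measure. We need neither.

\subsection{Main results}

For Borel sets $E\subset\R$ and $B_N\subset\R^N$, let
\[
\Crt_N(E,B_N)=\#\Big\{x\in B_N:\ \nabla H_N(x)=0,\ \frac1NH_N(x)\in E\Big\}.
\]
We keep the names given to the hypotheses in \cite{AZ23}. The first two are in force throughout.

\medskip
\textbf{Assumption I} (Smoothness). $D^{(4)}(0)$ exists and $0<|D^{(4)}(0)|<\infty$.

\textbf{Assumption II} (Pinning). $X_N(0)=0$.
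\medskip

Assumption I says that $0<\int t^4\,\nu(\dd t)<\infty$. In particular $D'>0$ and $D''<0$ on $[0,\infty)$. We write
\[
J=\sqrt{-2D''(0)}.
\]
The third hypothesis concerns only the total count.

\medskip
\textbf{Assumption III} (Domain growth). Let $\xi_N$ be a standard Gaussian vector in $\R^N$. If $\mu\neq0$, then $\frac1N\log\P(\xi_N\in|\mu|B_N/\sqrt{D'(0)})\to-\Xi$. If $\mu=0$, then $\frac1N\log|B_N|\to\Theta$, where $|\cdot|$ is Lebesgue measure.

\begin{theorem}[{\cite[Theorem 1.1]{AZ23}}]\label{th:total}
If Assumptions I, II and III hold, then
\[
\lim_{N\to\infty}\frac1N\log\E\,\Crt_N(\R,B_N)=
\begin{cases}
-\Xi,&|\mu|>J,\\[2pt]
\frac{\mu^2}{2J^2}-\frac12-\log\frac{|\mu|}J-\Xi,&0<|\mu|\le J,\\[2pt]
\log J-\frac12-\frac12\log(2\pi D'(0))+\Theta,&\mu=0.
\end{cases}
\]
\end{theorem}

The main theorem concerns the shells $B_N(R_1,R_2)=\{x:R_1<\|x\|/\sqrt N<R_2\}$. Let $\ssc(\dd t)=\frac1\pi\sqrt{(2-t^2)_+}\,\dd t$ be the semicircle law, and let $\Psi_*(y)=\int\log|y-t|\,\ssc(\dd t)$. For $\rho>0$ and $u\in\R$ put
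\begin{equation}\label{eq:param}
\begin{aligned}
m=m(\rho)&=\frac{\mu\rho^2}2-\frac{\mu\rho^2D'(\rho^2)}{D'(0)},&
s=s(\rho)&=\Big(D(\rho^2)-\frac{\rho^2D'(\rho^2)^2}{D'(0)}\Big)^{1/2},\\
\beta&=\frac{D'(\rho^2)-D'(0)}s,&
v&=\frac{u-m}s,
\end{aligned}
\end{equation}
and define
\begin{equation}\label{eq:psi}
\psi_*(\rho,u,y)=\Psi_*(y)-\frac{v^2}2-\frac{J^2}{J^2-\beta^2}\Big(y+\frac{\mu+\beta v}{\sqrt2J}\Big)^2-\frac{\mu^2\rho^2}{2D'(0)}+\log\rho.
\end{equation}
This is the function $\psi_*$ of \cite{AZ23}. We check after Lemma \ref{le:ineq} that $s>0$ and $\beta^2<J^2$.

\begin{theorem}[{\cite[Theorem 1.2]{AZ23}}]\label{th:main}
Suppose that Assumptions I and II hold. Let $E\subset\R$ be open and let $0\le R_1<R_2\le\infty$, with $R_2<\infty$ if $\mu=0$. Then
\[
\lim_{N\to\infty}\frac1N\log\E\,\Crt_N(E,B_N(R_1,R_2))=\frac12\log[-4D''(0)]-\frac12\log D'(0)+\frac12+\sup_F\psi_*,
\]
where $F=(R_1,R_2)\times E\times\R$.
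\end{theorem}

Assumption IV is not imposed, so this is the theorem in the generality reached in \cite{XYZ23}.

The proof rests on two observations. The first is that the critical value need not be conditioned on. At a critical point, the Hessian and the value can be realized together as
\[
\sqrt2JM+(\mu+Jg_1)\Id\qquad\text{and}\qquad m+b_1g_1+b_2M_{11}+b_3g_3,
\]
where $M$ is a full GOE matrix and $g_1,g_3$ are independent Gaussian scalars. The constraint on the value does involve $M$. However, it has probability $e^{-O(N)}$, while the spectral measure of $M$ is close to $\ssc$ outside an event of probability $e^{-cN^2}$. A union bound therefore disposes of the dependence. The second observation is that $g_1$ translates the whole spectrum. Jensen's inequality in $g_1$ averages out the singularity of the logarithm, which gives the lower bound in the same way inside and outside the bulk. What is left is Laplace's method in four variables. Since the Hessian above does not depend on $\rho$, the integrand has an obvious integrable majorant, and no reduction to compact sets is required.

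Section \ref{se:prelim} lists the classical facts we quote and proves two lemmas on the GOE. Section \ref{se:law} establishes the joint law above. Section \ref{se:proof} proves Theorem \ref{th:main} and deduces Theorem \ref{th:total}. Two short computations with $D$ are in the appendices. No result of \cite{AZ23} or \cite{XYZ23} is used as an input.

\section{Preliminary facts}\label{se:prelim}

Let $M$ be an $N\times N$ GOE matrix: $M$ is symmetric, and the entries $M_{ij}$, $i\le j$, are independent centered Gaussians of variance $(1+\delta_{ij})/(2N)$. Equivalently, $\sqrt NM$ is a standard Gaussian vector in the space of symmetric matrices with the Hilbert--Schmidt norm. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues and $L_N=\frac1N\sum_i\delta_{\lambda_i}$. Denote the distribution functions of $L_N$ and $\ssc$ by $\Phi_N$ and $\Phi$. We quote three textbook results.

\begin{itemize}
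\item \emph{Wigner's theorem} \cite[Theorem 2.1.1]{AGZ10}. For each $t$, $\Phi_N(t)\to\Phi(t)$ in probability.
\item \emph{The Hoffman--Wielandt inequality} \cite[Lemma 2.1.19]{AGZ10}. The ordered eigenvalues of symmetric matrices $M,M'$ satisfy $\sum_i(\lambda_i-\lambda_i')^2\le\|M-M'\|_{\mathrm{HS}}^2$.
\item \emph{Gaussian concentration} \cite[Theorem 5.5]{BLM13}. If $W$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\E e^{\theta W}\le e^{\theta\E W+\theta^2K^2/2}$ for all $\theta\in\R$.
\end{itemize}
We also recall the classical evaluation
\begin{equation}\label{eq:Psi}
\Psi_*(y)=\frac{y^2}2-\frac12-\frac12\log2-\one\{|y|>\sqrt2\}\int_{\sqrt2}^{|y|}\sqrt{t^2-2}\,\dd t.
\end{equation}
For Theorem \ref{th:main} we only need that $\Psi_*$ is continuous and that $\Psi_*(y)\le\log(|y|+\sqrt2)$, which is clear from its definition.

Set
\[
d_N=\int_\R|\Phi_N(t)-\Phi(t)|\,\dd t,\qquad
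\Psi_N(y)=\int\log|y-t|\,L_N(\dd t)=\frac1N\log|\det(M-y\,\Id)|.
\]
Integration by parts gives $|\int\phi\,\dd L_N-\int\phi\,\dd\ssc|\le Kd_N$ for every $K$-Lipschitz function $\phi$.

\begin{lemma}\label{le:conc}
For every $\delta>0$ and all sufficiently large $N$,
\[
\P(d_N>\delta)\le\E\big[e^{Nd_N}\one\{d_N>\delta\}\big]\le e^{-\delta^2N^2/4}.
\]
\end{lemma}

\begin{proof}
Since $\E\int t^2L_N(\dd t)=\frac{N+1}{2N}\le1$, Markov's inequality gives $\E|\Phi_N(t)-\Phi(t)|\le t^{-2}$ for $|t|\ge2$. Hence $\E d_N\to0$, by Wigner's theorem and dominated convergence. Replacing $M$ by $M'$ changes $d_N$ by at most $\frac1N\sum_i|\lambda_i-\lambda_i'|\le N^{-1/2}\|M-M'\|_{\mathrm{HS}}$. So $d_N$ is a $\frac1N$-Lipschitz function of $\sqrt NM$. Take $\theta=\delta N^2$, which exceeds $N$ for large $N$. Then
\[
\E\big[e^{Nd_N}\one\{d_N>\delta\}\big]\le e^{-(\theta-N)\delta}\,\E e^{\theta d_N}\le\exp\Big(\delta N+\delta N^2\,\E d_N-\frac{\delta^2N^2}2\Big),
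\]
and the first two terms in the exponent are $o(N^2)$.
\end{proof}

The next lemma is deterministic. It quantifies the familiar fact that a logarithmic potential, as a function of the measure, is upper semicontinuous at each point and continuous on average.

\begin{lemma}\label{le:pot}
For every $y\in\R$ and every bounded interval $T$,
\[
\Psi_N(y)\le\Psi_*(y)+2\sqrt{d_N},\qquad\int_T(\Psi_N-\Psi_*)\ge-(|T|+2)\sqrt{d_N}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{d_N}>0$. Write $\log|t|=\ell(t)-k(t)$ with $\ell(t)=\log\max(|t|,\eta)$. Then $\ell$ is $\frac1\eta$-Lipschitz, $k\ge0$ and $\int_\R k=2\eta$. We have
\[
\Psi_N-\Psi_*=\ell*(L_N-\ssc)+k*\ssc-k*L_N.
\]
The first term has absolute value at most $d_N/\eta=\eta$. The second lies in $[0,\eta]$, because the density of $\ssc$ is less than $\frac12$. Finally, $k*L_N$ is nonnegative and has integral $2\eta$ over $\R$. Both inequalities follow.
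\end{proof}

\section{Joint law of \texorpdfstring{$\nabla^2H_N$ and $H_N$}{the Hessian and the value} at a critical point}\label{se:law}

We use the Kac--Rice formula in the following form \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW09}. Suppose that a Gaussian field $H_N$ on $\R^N$ has $C^3$ paths and that $\nabla H_N(x)$ is nondegenerate for every $x$, with density $p_N(x)$ at the origin. Then, for $B_N$ Borel and $E$ open,
\begin{equation}\label{eq:KR}
\E\,\Crt_N(E,B_N)=\int_{B_N}\E\Big[|\det\nabla^2H_N(x)|\,\one\Big\{\frac{H_N(x)}N\in E\Big\}\,\Big|\,\nabla H_N(x)=0\Big]p_N(x)\,\dd x.
\end{equation}
(The formula is stated in \cite{AW09} for bounded continuous weights, and $\one_E$ is an increasing limit of such weights.) By Appendix \ref{se:cov}, our field satisfies these hypotheses, with
\begin{equation}\label{eq:p}
p_N(x)=(2\pi D'(0))^{-N/2}\exp\Big(-\frac{\mu^2\|x\|^2}{2D'(0)}\Big).
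\end{equation}

For $\rho>0$ define
\[
b_1=\frac{D'(\rho^2)-D'(0)}J,\qquad b_2=\frac{\sqrt2\,\rho^2D''(\rho^2)}J.
\]
The following inequality is not new: in strict form, it is the dimension-free nondegeneracy condition of \cite{XYZ23}. A proof is included in Appendix \ref{se:aux}.

\begin{lemma}\label{le:ineq}
For every $\rho>0$ we have $b_1^2+b_2^2\le D(\rho^2)-\rho^2D'(\rho^2)^2/D'(0)$.
\end{lemma}

The right side is $s^2$. Since $b_2\ne0$, we get $s>0$ and $\beta^2/J^2=b_1^2/s^2<1$. Put $b_3=(s^2-b_1^2-b_2^2)^{1/2}$. Then $b(\rho)=(b_1,b_2,b_3)$ is continuous in $\rho$ and has norm $s$.

Let $g_1$ and $g_3$ be $\mathcal N(0,1/N)$ variables, independent of each other and of $M$, and set
\[
g_2=M_{11},\qquad g=(g_1,g_2,g_3).
\]
The vector $g$ has density $(N/2\pi)^{3/2}e^{-N\|z\|^2/2}$ on $\R^3$.

\begin{proposition}\label{pr:law}
Let $x=(\rho\sqrt N,0,\dots,0)$ with $\rho>0$. Conditionally on $\nabla H_N(x)=0$,
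\[
\Big(\nabla^2H_N(x),\ \frac{H_N(x)}N\Big)\stackrel d=\Big(\sqrt2JM+(\mu+Jg_1)\Id,\ m(\rho)+b(\rho)\cdot g\Big).
\]
\end{proposition}

\begin{proof}
Both sides are Gaussian, so we compare means and covariances, using \eqref{eq:cov}. The Hessian is independent of the gradient. The conditioning therefore changes neither its law nor its covariance with $H_N(x)$. On both sides the matrix has mean $\mu\,\Id$, and its $(i,j)$ and $(k,l)$ entries have covariance $\frac{J^2}N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl})$.

The gradient has mean $\mu x$ and covariance $D'(0)\Id$, and its covariance with $H_N(x)$ is $D'(\rho^2)x$. By Gaussian regression, $H_N(x)/N$ has conditional mean $m$ and conditional variance $s^2/N$. These are also the mean and variance of $m+b\cdot g$.

Finally, the covariance of the $(i,j)$ entry with the scalar is
\[
\frac{2\rho^2D''(\rho^2)\delta_{i1}\delta_{j1}+[D'(\rho^2)-D'(0)]\delta_{ij}}N
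\quad\text{on the left,}\qquad
\frac{\sqrt2Jb_2\delta_{i1}\delta_{j1}+Jb_1\delta_{ij}}N
\quad\text{on the right.}
\]
These agree by the choice of $b_1$ and $b_2$.
\end{proof}

Write
\[
\tau(t)=-\frac{\mu+Jt}{\sqrt2J},\qquad h(\rho)=\log\rho-\frac{\mu^2\rho^2}{2D'(0)}.
\]
The matrix in Proposition \ref{pr:law} is $\sqrt2J(M-\tau(g_1)\Id)$, so the absolute value of its determinant is $(\sqrt2J)^Ne^{N\Psi_N(\tau(g_1))}$. The constraint on the critical value is described by the open set
\[
O=\{(\rho,z)\in S:\ m(\rho)+b(\rho)\cdot z\in E\},\qquad\text{where }S=(R_1,R_2)\times\R^3.
\]
The law of $H_N$ is invariant under rotations, so the integrand in \eqref{eq:KR} is radial. In polar coordinates, \eqref{eq:KR} becomes
\begin{equation}\label{eq:Z}
\E\,\Crt_N(E,B_N(R_1,R_2))=c_NZ_N,\qquad
Z_N=\int_{R_1}^{R_2}e^{Nh(\rho)}\,\E\big[e^{N\Psi_N(\tau(g_1))}\one_O(\rho,g)\big]\frac{\dd\rho}\rho.
\end{equation}
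Here $c_N=\frac{2(\pi N)^{N/2}}{\Gamma(N/2)}\big(\frac{2J^2}{2\pi D'(0)}\big)^{N/2}$, and Stirling's formula gives
\begin{equation}\label{eq:c}
\lim_{N\to\infty}\frac1N\log c_N=\frac12\log[-4D''(0)]-\frac12\log D'(0)+\frac12.
\end{equation}

\section{Proof of Theorems \ref{th:main} and \ref{th:total}}\label{se:proof}

We work under the hypotheses of Theorem \ref{th:main}. If $E$ is empty, both sides of the formula equal $-\infty$. We therefore assume that $E$, and hence $O$, is nonempty. Define the continuous function
\[
f(\rho,z)=h(\rho)+\Psi_*(\tau(z_1))-\frac{\|z\|^2}2,\qquad(\rho,z)\in S.
\]
We show that $\frac1N\log Z_N\to\sup_Of$.

\subsection{Upper bound}

\begin{proposition}\label{pr:upper}
$\limsup_{N\to\infty}\frac1N\log Z_N\le\sup_Of$.
\end{proposition}

\begin{proof}
We have
\[
e^{f(\rho,z)}\le\rho\,e^{-\mu^2\rho^2/(2D'(0))}\,(|\tau(z_1)|+\sqrt2)\,e^{-\|z\|^2/2}.
\]
Since $\mu\neq0$ or $R_2<\infty$, it follows that $\sup_Sf<\infty$ and $C:=\int_Se^f\rho^{-1}\,\dd\rho\,\dd z<\infty$. For $U=O$ or $U=S$, we obtain
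\begin{align*}
Z_N^*(U)&:=\int_{R_1}^{R_2}e^{Nh(\rho)}\,\E\big[e^{N\Psi_*(\tau(g_1))}\one_U(\rho,g)\big]\frac{\dd\rho}\rho\\
&\phantom{:}=\Big(\frac N{2\pi}\Big)^{3/2}\int_Ue^{Nf}\,\frac{\dd\rho\,\dd z}\rho\le CN^{3/2}e^{(N-1)\sup_Uf}.
\end{align*}
Fix $\delta>0$. By Lemma \ref{le:pot} and the inequality $2\sqrt{d_N}\le1+d_N$, for every $y$,
\[
e^{N\Psi_N(y)}\le e^{2N\sqrt\delta}\,e^{N\Psi_*(y)}+e^{N+Nd_N}\one\{d_N>\delta\}\,e^{N\Psi_*(y)}.
\]
Insert this in \eqref{eq:Z}. In the second term, bound $\one_O$ by $1$ and use that $g_1$ is independent of $d_N$. By Lemma \ref{le:conc}, for large $N$,
\[
Z_N\le e^{2N\sqrt\delta}Z_N^*(O)+e^{N-\delta^2N^2/4}Z_N^*(S).
\]
Thus $\limsup\frac1N\log Z_N\le2\sqrt\delta+\sup_Of$. Now let $\delta\to0$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{pr:lower}
$\liminf_{N\to\infty}\frac1N\log Z_N\ge\sup_Of$.
\end{proposition}

\begin{proof}
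Fix $(\rho_0,w)\in O$ and $\eps>0$. Choose a closed box $Q_0\times Q_1\times Q_2\times Q_3\subset O$ with $(\rho_0,w)$ in its interior. Take it so small that, on the box, each of
\[
h(\rho),\qquad\Psi_*(\tau(z_1)),\qquad z_1^2/2,\qquad(z_2^2+z_3^2)/2
\]
is within $\eps$ of its value at $(\rho_0,w)$. Let $T$ be the interval $\tau(Q_1)$, and choose $\delta>0$ with $(|T|+2)\sqrt\delta\le\eps|T|$. Consider the event
\[
G=\{g_2\in Q_2,\ g_3\in Q_3,\ d_N\le\delta\},
\]
which depends only on $(M,g_3)$. By a union bound and Lemma \ref{le:conc}, for large $N$,
\begin{equation}\label{eq:G}
\P(G)\ge\frac N{2\pi}|Q_2||Q_3|\,e^{-N[(w_2^2+w_3^2)/2+\eps]}-e^{-\delta^2N^2/4}\ge e^{-N[(w_2^2+w_3^2)/2+\eps]}.
\end{equation}
Since $\tau$ is affine, Jensen's inequality and Lemma \ref{le:pot} show that on $G$,
\begin{equation}\label{eq:Jensen}
\frac1{|Q_1|}\int_{Q_1}e^{N\Psi_N(\tau(z_1))}\,\dd z_1\ge\exp\Big(\frac N{|T|}\int_T\Psi_N\Big)\ge e^{N[\Psi_*(\tau(w_1))-2\eps]}.
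\end{equation}
The variable $g_1$ is independent of $(M,g_3)$. For large $N$, its density on $Q_1$ is at least $|Q_1|^{-1}e^{-N[w_1^2/2+\eps]}$. Restrict \eqref{eq:Z} to $\rho\in Q_0$ and to the event $G\cap\{g_1\in Q_1\}$, where $\one_O(\rho,g)=1$. Integrating first over $g_1$ and using \eqref{eq:Jensen} and \eqref{eq:G}, we get
\[
Z_N\ge e^{N[\Psi_*(\tau(w_1))-w_1^2/2-3\eps]}\;\P(G)\int_{Q_0}e^{Nh(\rho)}\frac{\dd\rho}\rho
\ge e^{N[f(\rho_0,w)-5\eps]}\int_{Q_0}\frac{\dd\rho}\rho.
\]
As $\eps$ and $(\rho_0,w)$ were arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:Z}, \eqref{eq:c} and the two propositions, it remains to check that $\sup_Of=\sup_F\psi_*$. The set $O$ is the union, over $(\rho,u,y)\in F$, of the lines
\[
\{(\rho,z):\ \tau(z_1)=y,\ m+b\cdot z=u\}.
\]
Put $\gamma=\beta/J=b_1/s$. On such a line, $z_1=-\sqrt2y-\mu/J$ is fixed and $b_2z_2+b_3z_3=s(v-\gamma z_1)$. Since $b_2^2+b_3^2=s^2(1-\gamma^2)$, the minimum of $\|z\|^2$ on the line is
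\[
z_1^2+\frac{(v-\gamma z_1)^2}{1-\gamma^2}
=v^2+\frac{(z_1-\gamma v)^2}{1-\gamma^2}
=v^2+\frac{2J^2}{J^2-\beta^2}\Big(y+\frac{\mu+\beta v}{\sqrt2J}\Big)^2.
\]
Comparing with \eqref{eq:psi}, the maximum of $f$ on the line is $\psi_*(\rho,u,y)$.
\end{proof}

The total count over general domains now follows by an explicit maximization.

\begin{proof}[Proof of Theorem \ref{th:total}]
By \eqref{eq:cov}, the Hessian is independent of the gradient and its law does not depend on $x$. So \eqref{eq:KR} reads
\begin{equation}\label{eq:total}
\E\,\Crt_N(\R,B_N)=\Delta_N\int_{B_N}p_N(x)\,\dd x,\qquad\Delta_N=(\sqrt2J)^N\,\E e^{N\Psi_N(\tau(g_1))}.
\end{equation}
Apply Propositions \ref{pr:upper} and \ref{pr:lower} with $E=\R$ and $(R_1,R_2)=(1,2)$. The integral over $\rho$ factors out of $Z_N$ and has exponential rate $\sup_{(1,2)}h$. With $\kappa=\mu/J$, we are left with
\[
\lim_{N\to\infty}\frac1N\log\Delta_N=\log(\sqrt2J)+\sup_{y\in\R}\Big[\Psi_*(y)-\Big(y+\frac\kappa{\sqrt2}\Big)^2\Big].
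\]
By \eqref{eq:Psi}, the function in brackets is concave and $C^1$. If $|\kappa|\le1$, its derivative vanishes at $y=-\sqrt2\kappa$. If $|\kappa|>1$, it vanishes at $y=-(\kappa+\kappa^{-1})/\sqrt2$, where the integral in \eqref{eq:Psi} equals $\frac14(\kappa^2-\kappa^{-2})-\log|\kappa|$. Substituting,
\[
\lim_{N\to\infty}\frac1N\log\Delta_N=
\begin{cases}
\log J+\frac12(\kappa^2-1),&|\mu|\le J,\\
\log|\mu|,&|\mu|>J.
\end{cases}
\]
By \eqref{eq:p}, the integral in \eqref{eq:total} equals $|\mu|^{-N}\P(\xi_N\in|\mu|B_N/\sqrt{D'(0)})$ if $\mu\ne0$, and $(2\pi D'(0))^{-N/2}|B_N|$ if $\mu=0$. Assumption III now gives the three cases.
\end{proof}

\appendix

\section{Covariances of the field and its derivatives}\label{se:cov}

This routine computation also appears in \cite[Lemma A.1]{AZ23}. Let $\varphi(x)=\frac N2D(\|x\|^2/N)$. By Assumption II and polarization,
\[
\Cov(H_N(x),H_N(x'))=\varphi(x)+\varphi(x')-\varphi(x-x').
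\]
The derivatives of order $j$ of $x\mapsto e^{-t\|x\|^2/N}$ are bounded by a constant times $t^{j/2}$, which is $\nu$-integrable for $2\le j\le8$ by Assumption I. Hence $\varphi\in C^8$, and by Kolmogorov's criterion $H_N$ has a version with $C^3$ paths.

Covariances of derivatives of $H_N$ are obtained by differentiating the covariance function and setting $x'=x$. The derivatives of $\varphi$ at the origin are read off from
\[
\varphi(x)=\frac{D'(0)}2\|x\|^2+\frac{D''(0)}{4N}\|x\|^4+o(\|x\|^4).
\]
With $r=\|x\|^2/N$ and all fields evaluated at $x$, we find
\begin{equation}\label{eq:cov}
\begin{aligned}
\Var(H_N)&=2\varphi(x)=ND(r),\\
\Cov(H_N,\partial_iH_N)&=\partial_i\varphi(x)=D'(r)x_i,\\
\Cov(\partial_iH_N,\partial_jH_N)&=\partial_{ij}\varphi(0)=D'(0)\delta_{ij},\\
\Cov(H_N,\partial_{ij}H_N)&=\partial_{ij}\varphi(x)-\partial_{ij}\varphi(0)=\frac2ND''(r)x_ix_j+[D'(r)-D'(0)]\delta_{ij},\\
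\Cov(\partial_kH_N,\partial_{ij}H_N)&=-\partial_{ijk}\varphi(0)=0,\\
\Cov(\partial_{ij}H_N,\partial_{kl}H_N)&=-\partial_{ijkl}\varphi(0)=\frac{J^2}N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}).
\end{aligned}
\end{equation}
The means of $H_N$, $\nabla H_N$ and $\nabla^2H_N$ are $\frac\mu2\|x\|^2$, $\mu x$ and $\mu\,\Id$.

\section{An auxiliary inequality}\label{se:aux}

\begin{proof}[Proof of Lemma \ref{le:ineq}]
Let $r=\rho^2$. From \eqref{eq:D},
\[
D'(r)=A+\int te^{-rt}\,\nu(\dd t),\qquad-D''(r)=\int t^2e^{-rt}\,\nu(\dd t),\qquad J^2=2\int t^2\,\nu(\dd t).
\]
Apply the Cauchy--Schwarz inequality once for the measure $A\delta_0+t\,\nu(\dd t)$ and twice for $\nu$:
\begin{align*}
\frac{rD'(r)^2}{D'(0)}&\le Ar+\int rt\,e^{-2rt}\,\nu(\dd t),\\
b_1^2=\frac{\big(\int t\,(1-e^{-rt})\,\nu(\dd t)\big)^2}{2\int t^2\,\nu(\dd t)}&\le\frac12\int(1-e^{-rt})^2\,\nu(\dd t),\\
b_2^2=\frac{\big(\int t\cdot rt\,e^{-rt}\,\nu(\dd t)\big)^2}{\int t^2\,\nu(\dd t)}&\le\int(rt)^2e^{-2rt}\,\nu(\dd t).
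\end{align*}
Subtracting these three bounds from \eqref{eq:D} gives
\[
D(r)-\frac{rD'(r)^2}{D'(0)}-b_1^2-b_2^2\ge\frac12\int e^{-2rt}\Big(e^{2rt}-1-2rt-\frac{(2rt)^2}2\Big)\nu(\dd t)\ge0.\qedhere
\]
\end{proof}

\end{document}
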